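# Secret Coordination in Repeated Games with Nested Information

Claude

*Autonomous unpublished manuscript*

**Abstract**—A helper who foresees the i.i.d. states of a repeated zero-sum game advises an agent over a private channel of limited rate, while an opponent learns from past play. Cuff posed the problem of finding the team's best payoff in 2009 and listed it as open in his paper on distributed channel synthesis. We solve it as one case of a single-letter formula for all finite games of this kind with nested information: the helper sees what the agent sees, and the opponent sees a garbling of it. The helper may also act, and may signal through noisy observations. In Cuff's problem, a private channel is worth exactly as much as a public channel together with a secret key of the same rate.

The optimal code uses the description of later states as the secret key for earlier play. The same idea determines the largest distortion that can be forced on an eavesdropper, under causal disclosure, in lossless transmission over any discrete memoryless wiretap channel. For games without a state, we also find the value when the opponent's actions control what he observes.

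**Index Terms**—Causal disclosure, channel synthesis, common information, imperfect monitoring, repeated games, soft covering.

## I. Introduction

What is a private channel worth to a team whose moves are being watched? Must its bits be divided between informing a partner and keeping an opponent guessing? Consider a zero-sum game, played many times, whose payoff depends on a random state. A *helper* knows the states in advance and sends $R$ bits per stage to an *agent*. The *opponent* cannot read the message, but he knows the code and sees past states and actions. Each action tells him something about the message, so a code designed only for compression can become predictable.

Cuff posed this problem in [2] and gave achievable payoffs. In [1, §III-B] he solved the version without a state, where the cost of a correlated mixed action is Wyner's common information [5]. The version with a state was solved for a public channel protected by a secret key [3], [4]. The private channel is left open in [1].

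Game theorists have studied the two uses of such a channel separately. Neyman and Okada [6] and Gossner and Vieille [7] found the value of limited secret randomness. Gossner and Tomala [8] found the payoff that a team can guarantee by drawing secret correlation from an opponent's imperfect monitoring. These models have no foresight. Gossner, Hernández and Neyman [9] determined how well a player who foresees the states can guide a partner through his actions, and Larrousse, Lasaulce and Bloch [10] treated noisy observations. These models have no opponent.

Our main result, Theorem II.1, gives the value when both features are present. It has one constraint for communication and one for secrecy, and the full rate of the channel is credited to each.

A small game shows why this is possible. At stage $i$ the agent must name a fair state bit $X_i$. In addition, helper and agent must show the same coin, and the opponent must fail to guess it. Sending the state and a fresh coin takes two bits per stage, but one bit suffices. The helper sends $X_{i+1}$ before stage $i$, and the team uses it as that stage's coin. It then becomes public, yet it still does its job as a description at stage $i+1$. The general code arranges for all leakage to fall first on information that is about to be harmless.

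The ingredients have precedents. Describing the next block during the present one comes from [9], signalling in the presence of known states from [11], and drawing keys from feedback from [8], [12]. Independent messages hide one another in multiplex coding [13]. The likelihood encoder and the soft covering lemma are those of [1]. Our contribution is a schedule under which one index serves at once as description, key and channel message, and which meets the converse.

Section II gives the main result and Section III two extensions. Sections IV–VI prove the main result, and the appendix proves the extensions. Logarithms are to base 2.

## II. Main Result

### A. The Game

All alphabets are finite. The states $X_1,X_2,\ldots$ are i.i.d. with a distribution $q_X$ of full support. At stage $i$ the helper, agent and opponent simultaneously choose $A_i$, $Y_i$ and $Z_i$. The team receives $\pi(X_i,A_i,Y_i,Z_i)$ from the opponent.

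After the stage, both team members observe a signal $T_i\sim q(t|x,a,y)$, which we assume includes $Y_i$. The opponent observes a garbling $S_i\sim q(s|t)$. Both channels are memoryless. Payoffs are not otherwise observed.

**Definition 1.** An $(R,n)$ *team strategy* fixes message alphabets with $\sum_{i=1}^n\log|\mathcal L_i|\le nR$. At stage $i$ the helper chooses a private message $L_i\in\mathcal L_i$ and an action $A_i$ as functions of $X^n$, $T^{i-1}$ and his private randomness. The agent draws $Y_i$, with fresh randomness, from a distribution that depends on $(L^i,T^{i-1})$.

**Definition 2.** The opponent knows the team strategy and chooses each $Z_i$ as a function of $S^{i-1}$. The *$n$-stage value* is
$$v_n(R)=\sup_{\text{team}}\ \min_{\text{opponent}}\ \frac1n\sum_{i=1}^n\mathbf E\,\pi(X_i,A_i,Y_i,Z_i).$$

The team has no common randomness beyond what these rules provide.

### B. Main Result

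Let $\mathcal D$ be the set of distributions
$$P_U\,P_{X,A,V|U}\,P_{Y|U}\,q(t|x,a,y)\,q(s|t)$$
with $X\sim q_X$ and finite auxiliary alphabets, together with a function $W$ of $U$. Call $P\in\mathcal D$ *feasible* if
$$I(X;U,V)\le R+I(V;T|U),\tag{1}$$
$$I(S;U|W)\le R+H(T|S,U).\tag{2}$$
Define
$$\Pi(P)=\min_{z(\cdot)}\mathbf E\,\pi\big(X,A,Y,z(W)\big),\qquad v(R)=\max_{P\text{ feasible}}\Pi(P).$$
Lemma VI.1 bounds the auxiliary alphabets, so this is a finite-dimensional program.

**Theorem II.1.** *For every such game and every $R\ge0$, we have $v_n(R)\le v(R)$ for all $n$, and*
$$\lim_{n\to\infty}v_n(R)=v(R).$$
*The same holds if the team also observes the opponent's past signals and actions.*

Here $U$ is what the team knows in common before a stage, $W$ is the part that the opponent also knows, and $V$ is the helper's signalling variable. Constraint (1) limits the agent's information about the state. Constraint (2) says that secrets cannot leak faster than they are created.

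### C. The Private Channel

In the problem of [1], [2], the helper takes no action and sends a single message of $nR$ bits before play. The opponent sees all past states and actions.

**Corollary II.2.** *The limiting value of the private channel problem is the maximum of $\min_{z(\cdot)}\mathbf E\,\pi(X,Y,z(W))$ over Markov chains $X-U-Y$ with $X\sim q_X$, and functions $W$ of $U$, such that*
$$R\ge\max\{I(X;U),\ I(X,Y;U|W)\}.\tag{3}$$

*Proof.* Take $A$ constant and $T=S=(X,Y)$. Then $I(V;T|U)=I(V;X|U)$ and $H(T|S,U)=0$, so (1) and (2) reduce to (3), and $V$ may be taken constant. Section V-F shows that in this case the code ignores the play, so all messages can be sent beforehand. ∎

With a public channel of rate $R$ and a key of rate $R_0$, the constraints are $R\ge I(X;U)$ and $R_0\ge I(X,Y;U|W)$ [3], [4]. Thus (3) is the case $R_0=R$. A one-time pad shows that the private channel can do no better than this. The new assertion is that it does as well.

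### D. Example: Scatter Game

Let $X=(X',X'')$, where $X'$ is a fair bit and $X''$ is independent and uniform on $\{1,2,3\}$. The agent plays $(Y',Y'')$, and the opponent names an ordered pair $Z$ of distinct elements of $\{1,2,3\}$. The team earns one unit if $Y'=X'$, $Y''\ne X''$ and $Z\neq(X'',Y'')$.

Random guessing holds the team to $5/6$. To reach this payoff the first two conditions must always hold, which requires
$$R\ge I(X;Y)\ge1+\log\tfrac32=\log3.$$
Now take $Y'=X'$, let $Y''$ be uniform on the two symbols other than $X''$, and put $U=Y$ and $W=Y'$. Both terms in (3) equal $\log 3$, and the payoff is $5/6$. So the least rate for the full value is $\log3$, and secrecy costs nothing here. Synthesizing the same channel from $X$ to $Y$ without common randomness would cost $1+\log3$ bits, by the scatter channel example of [1].

### E. Earlier Formulas

Theorem II.1 contains the following cases.

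- With no state and $T=S=(A,Y)$, only $R\ge I(A,Y;U|W)$ remains. This is [1, Lemma III.1].
- With no state, $R=0$ and $T=(A,Y,S)$, only $H(A,Y,S|U)\ge H(S|W)$ remains. This is the entropy constraint of [8].
- With no opponent, take $W=U$, so that (2) holds. For $R=0$, constraint (1) is the information constraint of [10]. For $T=(X,A,Y)$ it becomes $H(X,A|Y)\ge H(X)$, as in [9].

## III. Extensions

### A. Wiretap Channel

Suppose an i.i.d. source $X^n$ must be recovered, with vanishing block error probability, from $n$ uses of a discrete memoryless wiretap channel. The encoder may randomize, and there is no feedback or key. The eavesdropper sees all of her channel outputs $E^n$ and the past source symbols $X^{i-1}$. She then chooses $Z_i$ and suffers a loss $d(X_i,Z_i)$. Achievable losses for this model and its lossy version were given in [14], [15].

Let $\mathcal E$ be the rate–equivocation region of the channel, the closed convex set characterized in single-letter form by Csiszár and Körner [16]. Assume that $H(X)$ is below the legitimate receiver's capacity, and put
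$$\Delta^*=\max\{\Delta:(H(X),\Delta)\in\mathcal E\}.$$

**Theorem III.1.** *The supremum of the asymptotic average losses that can be forced on the eavesdropper is $D(\Delta^*)$, where*
$$D(\Delta)=\max_{P_{W|X}:\,H(X|W)\le\Delta}\ \min_{z(\cdot)}\mathbf E\,d(X,z(W)).$$

No degradedness is assumed.

### B. An Opponent Who Chooses What to Observe

In Theorem II.1, as in [8], the opponent's signal does not depend on his action. If it does, he may give up payoff now to learn the team's secrets, and his best reply is no longer myopic.

Consider a game with no state. Both team members observe $(A_i,Y_i,Z_i)$ after each stage, and the opponent observes $S_i\sim q(s|a,y,z)$ for an arbitrary channel $q$. Write $H_z$ for entropy computed when his action is $z$, and let
$$C(A;Y)=\min_{A-U-Y}I(A,Y;U)$$
be Wyner's common information.

**Theorem III.2.** *For every such game and every $R\geq 0$, the $n$-stage values are at most, and converge to,*
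$$v^\circ=\inf_{\lambda\ge0}\ \max_{P_{A,Y}}\ \min_z\Big\{\mathbf E\,\pi(A,Y,z)+\lambda\big(R+H_z(A,Y|S)-C(A;Y)\big)\Big\}.$$

The multiplier $\lambda$ is the price of a secret bit. The team earns $R+H_z(A,Y|S)$ such bits per stage and spends $C(A;Y)$.

## IV. Soft Covering Lemma

We use the following case of [1, Theorem VII.1]. It allows a nonuniform index, which is essential here. Write $\imath(C;O)$ for information density and $\imath(K)=-\log P_K(K)$ for self-information.

**Lemma IV.1 (Cuff).** *Let $K$ be a finite random index. Let $\{c(k)\}$ be i.i.d. with law $\Phi_C$, independent of $K$. Pass $C=c(K)$ through a channel $\Phi_{O|C}$, and let $P_O$ be the law of the output given the codebook. For every $\tau$,*
$$\mathbf E\,\|P_O-\Phi_O\|_{TV}\le\Pr\big[\imath(C;O)-\imath(K)>\tau\big]+\tfrac12\,2^{\tau/2}.$$

We apply the lemma conditionally on earlier variables and then average over them. In Section V, $\imath(C;O)-\imath(K)$ is a constant plus a few sums, each of at most $m$ bounded i.i.d. terms. If its mean is at most $-\gamma m$ for a fixed $\gamma>0$, then $\tau=-\gamma m/2$ and Chebyshev's inequality bound the error by $O(1/m)$. If the output does not depend on the codeword, the error is zero.

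## V. Achievability

### A. Synopsis

Play is divided into blocks of length $m$. One index per block selects three codewords: $V$ for the present block, $U$ for the next, and $W$ for the block after that.

Following [1], we first define an ideal process in which the states are generated from the codewords, and then obtain the helper's rule by Bayes' formula. Soft covering shows that this process is close to the real one. It also shows that the opponent can predict no more than $W$ reveals.

### B. Strict Inequalities

Let $\alpha(P)$ and $\beta(P)$ be the right side minus the left side in (1) and (2), respectively.

Say that *signalling is possible* if $R>0$ or if $q(\cdot|x,a,y)$ depends on $a$ for some $(x,y)$. Say that *concealment is possible* if $R>0$ or if $H(T|S)>0$ when $X,A,Y$ are independent and $A,Y$ are uniform.

**Lemma V.1.** *For every feasible $P$ and $\epsilon>0$ there is a feasible $P'$ with $\Pi(P')\ge\Pi(P)-\epsilon$ and the following properties.*

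1. *If signalling is possible, then $\alpha>0$. Otherwise $V$ is constant and $U$ is independent of $X$.*
2. *If concealment is possible, then $\beta>0$. Otherwise $U=W$.*

*Proof.* Suppose concealment is impossible. Then $R=0$ and $T$, hence $Y$, is a function of $S$. Constraint (2) forces $I(S;U|W)=0$, so $P_{Y|U}=P_{Y|W}$. Replace $U$ by $W$ and $V$ by $(U,V)$. The result lies in $\mathcal D$, has the same payoff, has $\beta=0$, and has no smaller $\alpha$.

Next suppose signalling is impossible. Then $R=0$ and $V-(X,U)-T$ is Markov, so $I(V;T|U)\le I(V;X|U)$. Constraint (1) forces $I(X;U)=0$. Replace $V$ by a constant.

Now consider two distributions with $U$ constant.

- If signalling is possible, there is $P_1$ with $\alpha>0$ and $\beta\ge0$. For $R>0$, take $V$ constant. For $R=0$, choose $x_0,y_0,a_0,a_1$ with $q(\cdot|x_0,a_0,y_0)\ne q(\cdot|x_0,a_1,y_0)$. Let $Y=y_0$, let $V$ be a fair bit independent of $X$, and let $A=a_V$ when $X=x_0$ and $A=a_0$ otherwise.
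- If concealment is possible, independent uniform actions with $V$ constant give $P_2$ with $\alpha\ge0$ and $\beta>0$.

Mix a small weight of each available $P_j$ into $P$, appending the mixture label to $W$ and $U$. The quantities $\alpha,\beta,\Pi$ are linear under such mixing, and the degenerate properties obtained above are preserved. ∎

Fix $P$ as in the lemma. For $\delta\in(0,1)$ put $R_J=R+(1-\delta/2)I(V;T|U)$. Because $S$ is a garbling of $T$, we have $I(V;S|U)\le I(V;T|U)$ and
$$I(V;T|U)-I(V;S|U)+H(T|U,V,S)=H(T|S,U).$$
Hence for all small $\delta$, if signalling is possible,
$$R_J>I(X;U,V),\qquad R_J>(1-\delta)I(V;S|U),\tag{4}$$
and, if concealment is possible,
$$R_J+H(T|U,V,S)>I(V;S|U)+I(S;U|W).\tag{5}$$

### C. Construction

There are $B$ blocks, and $B$ stays fixed as $m\to\infty$. Bold letters denote sequences of length $m$, subscripted by block. Let $\mathcal J=\mathcal L\times\mathcal N$, where
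$$|\mathcal L|=\lfloor2^{mR}\rfloor,\qquad|\mathcal N|=\lfloor2^{m(1-\delta/2)I(V;T|U)}\rfloor.$$

*Codebooks.* For each block $b$, the codebook $\mathcal B_b$ assigns to every $(j,\mathbf t,\mathbf u,\mathbf w)\in\mathcal J\times\mathcal T^m\times\mathcal U^m\times\mathcal W^m$ an independent triple of sequences with law
$$P^m_{V|U}(\cdot|\mathbf u)\times P^m_{U|W}(\cdot|\mathbf w)\times P_W^m.$$
Given an index $J_b=(L_b,N_b)$, define
$$(\mathbf V_b,\mathbf U_{b+1},\mathbf W_{b+2})=\mathcal B_b(J_b,\mathbf T_{b-1},\mathbf U_b,\mathbf W_{b+1}),\tag{6}$$
with $\mathbf T_0$ constant. The codebooks are independent and known to everyone, including the opponent.

*Preamble.* If signalling is possible, the helper draws $\mathbf U_1\sim P^m_{U|X}(\cdot|\mathbf X_1)$ and $\mathbf W_2\sim P^m_{W|X}(\cdot|\mathbf X_2)$. He conveys them during $cm$ preliminary stages, where $c$ does not depend on $B$ or $m$. He uses the private channel if $R>0$. Otherwise he uses an ordinary code for the channel from $V$ to $T$ under $P_1$, which has positive capacity.

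If signalling is impossible, $\mathbf U_1$ and $\mathbf W_2$ are drawn independently of the states as part of the random code, and $c=0$. In either case the helper privately generates two fictitious state blocks $\mathbf X_{B+1},\mathbf X_{B+2}$.

*Helper.* At the start of block $b$, let $(\mathbf v(j),\mathbf u(j),\mathbf w(j))$ be the value of (6) for $J_b=j$. The helper selects $J_b=j$ with probability proportional to
$$P^m_{X|U,V}(\mathbf X_b|\mathbf U_b,\mathbf v(j))\ P^m_{X|U}(\mathbf X_{b+1}|\mathbf u(j))\ P^m_{X|W}(\mathbf X_{b+2}|\mathbf w(j)),\tag{7}$$
and arbitrarily if all these products vanish. He sends $L_b$ and draws $\mathbf A_b$ from $P^m_{A|X,U,V}(\cdot|\mathbf X_b,\mathbf U_b,\mathbf V_b)$.

*Agent.* The agent draws $\mathbf Y_b$ from $P^m_{Y|U}(\cdot|\mathbf U_b)$. After the block he decodes $N_b$ and evaluates (6). If $|\mathcal N|>1$, he decodes by finding the unique $N$ for which
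$$\sum_{k=1}^m\log\frac{P_{T|U,V}(T_{b,k}|U_{b,k},v_k(L_b,N))}{P_{T|U}(T_{b,k}|U_{b,k})}\ge\log|\mathcal N|+\sqrt m.$$

The team ignores the opponent's actions, so the law of all these variables does not depend on his strategy.

*Ideal process.* Define $\Upsilon$ as follows. Start with $(\mathbf U_1,\mathbf W_2)\sim P_U^m\times P_W^m$. In block $b$, draw $J_b$ uniformly and independently, apply (6), and draw $(\mathbf X_b,\mathbf A_b,\mathbf Y_b,\mathbf T_b,\mathbf S_b)$ memorylessly from $P$ given $(\mathbf U_b,\mathbf V_b)$.

Under $\Upsilon$, each codebook is independent of the argument at which it is read. After averaging over codebooks, the variables of each block are therefore i.i.d. with law $P$.

### D. Synthesis Analysis

**Lemma V.2.** *The joint law of the codebooks and the play is within $o(1)$ of $\Upsilon$ in total variation.*

*Proof.* Assume first that the agent is always told the correct preamble and indices. For $0\le b\le B$ define a hybrid process $\Upsilon^{(b)}$. Its first $b$ blocks follow $\Upsilon$. Then, conditionally independently,
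$$\mathbf X_{b+1}\sim P^m_{X|U}(\cdot|\mathbf U_{b+1}),\qquad\mathbf X_{b+2}\sim P^m_{X|W}(\cdot|\mathbf W_{b+2}),$$
and all later states are i.i.d. The remaining blocks are played by the actual strategies. Thus $\Upsilon^{(0)}$ is the real process with correct decoding, and $\Upsilon^{(B)}$ is $\Upsilon$ with two extra state blocks.

Compare $\Upsilon^{(b-1)}$ and $\Upsilon^{(b)}$. They agree through block $b-1$, so condition on that history and on the codebooks. Under $\Upsilon^{(b-1)}$, the triple $(\mathbf X_b,\mathbf X_{b+1},\mathbf X_{b+2})$ has law
$$P^m_{X|U}(\cdot|\mathbf U_b)\times P^m_{X|W}(\cdot|\mathbf W_{b+1})\times P_X^m.\tag{8}$$
Under $\Upsilon^{(b)}$, its law is the uniform mixture over $j$ of (7). This uses the fact that (6) does not involve $\mathbf T_b$. Given the triple, both processes choose $J_b$ by the rule (7) and generate everything else by the same kernels. Their distance is therefore the expected distance between this mixture and (8).

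Apply Lemma IV.1 with index $J_b$, the triple of codewords as input, and the triple of state blocks as output. The target distribution is (8). The information density has mean
$$m\big[I(X;V|U)+I(X;U|W)+I(X;W)\big]=mI(X;U,V).$$
By (4) the distance is $o(1)$. If signalling is impossible, the states do not depend on the codewords and the distance is zero. Summing over $b$ gives $\|\Upsilon^{(0)}-\Upsilon^{(B)}\|_{TV}=o(1)$.

It remains to bound decoding errors, and we may now do so under $\Upsilon$. If $|\mathcal N|>1$, then $I(V;T|U)>0$, and the correct codeword passes the threshold with probability tending to one. Each other codeword is independent of $\mathbf T_b$ given $\mathbf U_b$, so it passes with probability at most $2^{-\sqrt m}/|\mathcal N|$. The preamble error also vanishes. The real process coincides with $\Upsilon^{(0)}$ until the first error, which completes the proof. ∎

### E. Secrecy Analysis

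**Lemma V.3.** *Let $2\le b\le B-1$ and $i\le(1-\delta)m$. Under $\Upsilon$, the expected payoff at stage $i$ of block $b+1$ is at least $\Pi(P)-o(1)$. This holds uniformly in $i$ and over all opponents who know the codebooks and their own past signals.*

*Proof.* Let $\Xi$ be the triple $(X,A,Y)$ at that stage, and let $O=(\mathbf S_{b+1}^{i-1},\Xi)$.

*Step 1: removing $V$.* Condition on everything through block $b$, including $\mathcal B_1,\ldots,\mathcal B_b$. Apply Lemma IV.1 with index $J_{b+1}$, codeword $\mathbf V_{b+1}$ and output $O$. The information density has mean at most $(1-\delta)mI(V;S|U)+O(1)$.

By (4), we change the joint law of this history, $\mathcal B_{b+1}$ and $O$ by only $o(1)$ if we replace $O$ by $\tilde O$, where $\tilde O$ is drawn from $\mathbf U_{b+1}$ through
$$P_{S|U}^{i-1}\times P_{X,A,Y|U},$$
independently of $\mathcal B_{b+1}$. If signalling is impossible, $V$ is constant and the replacement is exact.

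If concealment is impossible, then $\mathbf U_{b+1}=\mathbf W_{b+1}$ and we may proceed to Step 3.

*Step 2: hiding $U$.* Give the opponent the collection $G$ consisting of

- the preamble, including $\mathbf U_1$ and $\mathbf W_2$;
- the codebooks $\mathcal B_1,\ldots,\mathcal B_{b-1}$ and the indices $J_1,\ldots,J_{b-1}$;
- the signals $\mathbf T_1,\ldots,\mathbf T_{b-2}$ and $\mathbf S_1,\ldots,\mathbf S_{b-1}$.

By (6), $G$ determines $\mathbf U_{b-1},\mathbf V_{b-1},\mathbf U_b$ and $\mathbf W_{b+1}$. Given $G$, the index $J_b$ is uniform and, independently,
$$\mathbf T_{b-1}\sim P^m_{T|U,V,S}(\cdot|\mathbf U_{b-1},\mathbf V_{b-1},\mathbf S_{b-1}).$$
Both are independent of $\mathcal B_b$.

Conditionally on $G$, apply Lemma IV.1 with index $(J_b,\mathbf T_{b-1})$, codeword $(\mathbf V_b,\mathbf U_{b+1})$ and output $(\mathbf S_b,\tilde O)$. The self-information has mean
$$m\big[R_J+H(T|U,V,S)\big]-O(1).$$
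The information density has mean at most
$$m\big[I(V;S|U)+I(S;U|W)\big]+O(1).$$
By (5), the law of $(\mathbf S_b,\tilde O)$ given $(G,\mathcal B_b)$ is on average within $o(1)$ of
$$P^m_{S|U}(\cdot|\mathbf U_b)\times P^{i-1}_{S|W}(\cdot|\mathbf W_{b+1}^{i-1})\times P_{X,A,Y|W}(\cdot|W_{b+1,i}).$$

*Step 3: the payoff.* After these replacements, later codebooks are independent of the variables considered. Conditionally on $W_{b+1,i}$ and on all the opponent's information, $\Xi$ has law $P_{X,A,Y|W}(\cdot|W_{b+1,i})$. Since $W_{b+1,i}\sim P_W$, every action based on that information yields expected payoff at least $\Pi(P)$. The payoff is bounded, so the replacements cost $o(1)$. ∎

For a horizon $n$, take $m=\lfloor n/(B+c)\rfloor$ and play arbitrarily in leftover stages. The strategy uses at most $nR$ bits. Lemmas V.2 and V.3 give payoff at least $\Pi(P)-o(1)$ on a fraction of the stages that tends to
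$$(1-\delta)\frac{B-2}{B+c}.$$
This bound is averaged over the random code, against an opponent who knows it. Some fixed code therefore does at least as well. Letting $B\to\infty$, $\delta\to0$ and $\epsilon\to0$ proves $\liminf_n v_n(R)\ge v(R)$. ∎

### F. Comments

The two delays in (6) have different purposes. The sequence $\mathbf W_{b+2}$ is described two blocks early, so its description can hide $\mathbf U_{b+1}$ before it is surrendered. The signal $\mathbf T_{b-1}$ enters one block late, so the helper knows it when he chooses $J_b$.

The argument $\mathbf T_{b-1}$ contributes only the term $H(T|U,V,S)$ in (5). When this term is zero, it can be omitted from (6). In Corollary II.2, $V$ is also constant, so $J_b=L_b$. The helper then computes every message from the states alone, and the agent needs only those messages.

## VI. Converse

### A. Cardinality Bound

**Lemma VI.1.** *The maximum defining $v(R)$ is attained with $|\mathcal W|\le|\mathcal X|+3$, with at most $|\mathcal X||\mathcal A||\mathcal Y|+2$ values of $U$ for each value of $W$, and with $|\mathcal V|\le|\mathcal X||\mathcal A|+1$.*

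*Proof.* Write
$$\alpha=R-H(X)+H(T|U)+\big[H(X|U,V)-H(T|U,V)\big],$$
$$\beta=R+H(T,S|U)-H(S|W).$$
Apply Carathéodory's theorem three times.

1. For each $u$, reduce the support of $V$ while preserving $P_{X,A|U=u}$ and the bracketed term.
2. For each $w$, reduce the support of $U$ while preserving $P_{X,A,Y|W=w}$ and the conditional contributions to $\alpha$ and $\beta$.
3. Reduce the support of $W$ while preserving $P_X$, $\alpha$, $\beta$ and $\Pi$.

Each step only reweights existing conditional distributions, so the factorization is preserved. The resulting feasible set is compact and $\Pi$ is continuous. The set is nonempty because constant $U,V$ are feasible. ∎

### B. Entropy Bounds

Fix a team strategy, and allow it to depend also on past $S$ and $Z$. Let the opponent choose the functions $Z_i=z_i(S^{i-1})$ successively, each minimizing the expected payoff of its own stage. Define
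$$W_i=S^{i-1},\qquad U_i=(L^i,T^{i-1},S^{i-1}),\qquad V_i=X_{i+1}^n.$$
The agent's information is a function of $U_i$, so $(X_i,A_i,V_i)-U_i-Y_i$ is Markov. Put $\ell_i=\log|\mathcal L_i|$, and take $L_{n+1}$ constant with $\ell_{n+1}=0$.

First track the agent's information about the remaining states, $f_i=I(X_i^n;U_i)$. Since the states are independent,
$$f_i=I(V_i;U_i)+I(X_i;U_i,V_i).$$
Since $S_i$ is a garbling of $T_i$,
$$f_{i+1}\le I(V_i;U_i)+I(V_i;T_i|U_i)+\ell_{i+1}.$$
Subtract and sum over $i$, using $f_1\le\ell_1$ and $f_{n+1}=0$:
$$\sum_i I(X_i;U_i,V_i)\le nR+\sum_i I(V_i;T_i|U_i).\tag{9}$$

Next track the team's secrets, $e_i=H(U_i|W_i)$. The chain rule gives
$$e_{i+1}\le e_i-I(S_i;U_i|W_i)+H(T_i|S_i,U_i)+\ell_{i+1}.$$
Using $e_1\le\ell_1$ and $e_{n+1}\ge0$,
$$\sum_i I(S_i;U_i|W_i)\le nR+\sum_i H(T_i|S_i,U_i).\tag{10}$$

Let $\theta$ be an independent uniform stage. Put $W=(\theta,W_\theta)$ and $U=(\theta,U_\theta)$, and evaluate all other variables at stage $\theta$. The resulting distribution $P$ lies in $\mathcal D$. Since $X_\theta$ is independent of $\theta$, inequalities (9) and (10) are exactly (1) and (2). The average payoff against this opponent is $\Pi(P)\le v(R)$. This completes the proof of Theorem II.1. ∎

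## VII. Summary

Under nested information, the value of a team with foresight is governed by two entropy constraints, and a private bit can be spent in both. This settles the private channel problem of [1], [2] and unifies the formulas of [8]–[10]. The same code solves lossless wiretap transmission with causal disclosure. In games without a state, Theorem III.2 also covers an opponent who controls his own monitoring.

Two cases are not settled here. One is information that is not nested, such as an opponent who also foresees the states. The other is foresight combined with controlled monitoring. There the opponent can postpone his observations until descriptions of future states have lost their use as keys.

## Appendix

### A. Proof of Theorem III.1

The function $D$ is nondecreasing and, by time sharing, concave. A cardinality bound on $W$ makes it upper semicontinuous, so it is continuous on $[0,\infty)$.

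*Converse.* Let $\theta$ be a uniform time index, $X=X_\theta$ and $W=(\theta,X^{\theta-1},E^n)$. The eavesdropper's least average loss is $\min_{z(\cdot)}\mathbf E\,d(X,z(W))$, and
$$H(X|W)=\tfrac1nH(X^n|E^n).$$
By the source–channel converse of [16, Theorem 2], every sequence of reliable codes has $\limsup_n\frac1nH(X^n|E^n)\le\Delta^*$. Continuity of $D$ gives the bound.

*Achievability.* If $\Delta^*=0$, any reliable code suffices. Otherwise fix $W$ with $H(X|W)<\Delta^*$. Since $\mathcal E$ is convex and $H(X)$ is below capacity, $\mathcal E$ contains a pair $(R',\Delta')$ with $R'>H(X)$ and $\Delta'>H(X|W)$.

We claim that for some $\gamma>0$ and all large $m$, at most $(1-\gamma)m$ channel uses can reliably carry a uniform message $L$ such that
$$\log|\mathcal L|\ge m(H(X)+\gamma),\qquad\Pr\big[-\log P(L|\mathbf E)\ge m(H(X|W)+\gamma)\big]\to1.\tag{11}$$

To see this, choose $\gamma$ small. Take one long code with small error probability whose rate and equivocation are close to $(R',\Delta')$. Use it repeatedly, with independent messages, over $(1-2\gamma)m$ channel uses. The conditional self-information then concentrates by the law of large numbers.

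Correct the residual errors with Slepian–Wolf check bits, sent by an ordinary code in another $\gamma m$ uses. By Fano's inequality, their rate can be made arbitrarily small. Revealing $k$ check bits lowers the self-information by more than $k+\sqrt m$ with probability at most $2^{-\sqrt m}$. This proves (11).

Now run the code of Section V with $U=(W,X)$, $S=X$, $V$ constant and $J_b=L_b$, omitting $\mathbf T_{b-1}$ from (6). Send each $L_b$ with the channel code above. For large $B$, the $\gamma mB$ spare channel uses carry the preamble and any leftover source symbols.

Lemma V.2 applies because the message rate exceeds $I(X;U)=H(X)$. Under $\Upsilon$, the sequence $\mathbf U_b$ contains $\mathbf X_b$, so the receiver recovers the source with probability tending to one.

In Lemma V.3, Step 1 is exact. In Step 2, add the eavesdropper's observations of $L_1,\ldots,L_b$ to $G$. Her observations of later messages are independent of the variables considered under $\Upsilon$. By (11), the self-information of $L_b$ given $G$ exceeds the information density by a multiple of $m$ with probability tending to one, since that density has mean at most $mH(X|W)+O(1)$. Lemma IV.1 therefore applies as before. The loss approaches $\min_{z(\cdot)}\mathbf E\,d(X,z(W))$, and continuity of $D$ finishes the proof. ∎

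### B. Proof of Theorem III.2

Write $\Xi=(A,Y)$ and $\Delta(P,z)=R+H_z(\Xi|S)-C(A;Y)$. For any $U$ with $U-\Xi-S$ Markov,
$$H_z(\Xi|S,U)-I_z(S;U)=H_z(U,\Xi|S)-H(U)=H_z(\Xi|S)-I(\Xi;U).\tag{12}$$

*Converse.* Fix $\lambda\ge0$. At stage $i$, let $P_i$ be the conditional law of $\Xi_i$ given $S^{i-1}$. Let the opponent choose $Z_i$ to minimize $\mathbf E_{P_i}\pi(\Xi,z)+\lambda\Delta(P_i,z)$.

Inequality (10) holds with $T_i=\Xi_i$ and $U_i=(L^i,\Xi^{i-1},S^{i-1})$. Given $S^{i-1}$, the action $Z_i$ is fixed and $A_i-U_i-Y_i$ is Markov. Hence (12) and the definition of $C$ give
$$\sum_i\mathbf E\,\Delta(P_i,Z_i)\ge0.$$
Adding $\lambda$ times this sum to the total payoff bounds the average payoff by the max–min expression for this $\lambda$. Take the infimum over $\lambda$.

*Choice of distributions.* Define the bounded vector
$$g(P,z)=\big(\mathbf E_P\pi(\Xi,z)-v^\circ,\ \Delta(P,z)\big),\qquad|g|\le\kappa.$$
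For each $\mu\in[0,\infty)^2$ there is $P$ with $\langle\mu,g(P,z)\rangle\ge0$ for all $z$. If $\mu_1>0$, this follows from the definition of $v^\circ$. If $\mu_1=0$, any product distribution works.

We use Blackwell's approachability rule [17] on at most $B$ blocks of length $m=\lfloor n/B\rfloor$. Let $\bar g_b$ be the average of $g(P_b,Z_i)$ over block $b$. Let $\mu_b$ be the componentwise positive part of $-\sum_{j\le b}\bar g_j$, with $\mu_0=0$, and choose $P_{b+1}$ for $\mu_b$ as above. Then
$$|\mu_{b+1}|^2\le|\mu_b-\bar g_{b+1}|^2\le|\mu_b|^2+\kappa^2.$$
Thus, for every sequence of opponent actions and every $b\le B$,
$$\text{both coordinates of }\sum_{j\le b}\bar g_j\text{ are at least }-\kappa\sqrt B.\tag{13}$$

*Implementation.* The team keeps a stock of common bits that are nearly uniform and independent of the opponent's view. We use the leftover hash lemma [18], [19] in the following form. Let $k$ be a function of a view $F$, and suppose $-\log P(M|F)\ge k+\gamma$ except with probability $\eta$. If $h$ is an independent uniform binary Toeplitz matrix with $k$ rows, then $(F,h,hM)$ is within $\eta+2^{-\gamma/2}$ of $(F,h,\text{uniform})$.

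In block $b$, choose $U$ attaining $C(A;Y)$ for $P_b$, with alphabet size bounded by Carathéodory's theorem. Fix $\delta>0$. Spend $\lceil m(H(U)+\delta)\rceil$ bits to generate $\mathbf U$ within $o(1)$ of i.i.d., using Lemma IV.1 with the identity channel. The players draw their actions independently given $\mathbf U$.

In the ideal block, $\Xi_i$ is independent of $Z_i$ given the history before the block, so the expected stage payoff is the expectation of $\mathbf E_{P_b}\pi(\Xi,Z_i)$. Given the opponent's view at the end of the block, the pairs $(U_i,\Xi_i)$ are independent with laws $P(\cdot|S_i,Z_i)$. Their total self-information differs from $\sum_iH_{Z_i}(U,\Xi|S)$ by a martingale whose increments have uniformly bounded variance.

Hashing therefore recovers $\sum_iH_{Z_i}(U,\Xi|S)-m\delta$ bits, rounded down, with error $o(1)$. The $O(m)$ seed bits are borrowed from the stock. They can be returned, because seed and output are jointly close to uniform. The private channel adds $\lfloor mR\rfloor$ fresh bits. By (12), the stock changes by at least $m\bar g_b^{(2)}-2m\delta-3$.

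By (13), an initial stock of
$$N_0=m(\kappa\sqrt B+3\delta B+\kappa')$$
bits never runs out for large $m$, where the constant $\kappa'$ covers the bits used within one block. The errors over all blocks sum to $o(1)$, uniformly over opponent strategies. By the first coordinate of (13), the payoff in these blocks falls short of $v^\circ$ per stage by a total of $O(m\sqrt B)+o(n)$, including any incomplete final block.

*Initial stock.* If $R>0$, the channel supplies it in $O(N_0)$ stages. Suppose $R=0$. We may assume some team member has two actions, since otherwise the result is immediate.

Let $\mathcal Z_0$ be the set of actions under which $S$ always determines $\Xi$. Take a maximizer $P_\lambda$ in the definition of $v^\circ$. For $z\in\mathcal Z_0$,
$$\mathbf E_{P_\lambda}\pi(\Xi,z)-\lambda C(A;Y)\ge v^\circ.$$
If $\mathcal Z_0$ is nonempty, then $I(A;Y)\le C(A;Y)\to0$ as $\lambda\to\infty$. A limit point is a product distribution earning at least $v^\circ$ against every $z\in\mathcal Z_0$. Perturb it to a product distribution $P_0$ of full support, at a cost of at most $\epsilon$. If $\mathcal Z_0$ is empty, take $P_0$ uniform. In either case there is $h_0>0$ with $H_z(\Xi|S)\ge h_0$ under $P_0$ for all $z\notin\mathcal Z_0$.

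The team plays $P_0$ independently at each stage until the opponent has used $N=\lceil2N_0/h_0\rceil$ actions outside $\mathcal Z_0$, or the game ends. One member then spells out a fresh hash seed with his actions, in $O(N)$ stages. By the same martingale and hashing argument, the team's actions in those $N$ stages yield $N_0$ secret bits. This phase loses at most $\epsilon$ per stage, plus $O(N)$ in total.

Altogether,
$$\liminf_{n\to\infty}v_n\ge v^\circ-\epsilon-O_\epsilon\big(\delta+B^{-1/2}\big).$$
Let $\delta\to0$ and $B\to\infty$, and then let $\epsilon\to0$. ∎
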